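\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\En}{\mathcal{E}}
\newcommand{\Cp}{\mathrm{Cap}}

\begin{document}
\title[A short proof of the isocapacitary Cheeger inequalities]{A short proof of the isocapacitary Cheeger inequalities on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua, M\"unch and Wang bounded the first Dirichlet, Neumann and Steklov eigenvalues of a weighted graph above and below by isocapacitary constants. We derive their lower bounds, with the optimal constant $\frac14$ in all three cases, from the test functions $\min\{f^2/t^2,1\}$ and one application of the Cauchy--Schwarz inequality on each edge. Finite and infinite graphs are treated together. A separate short argument gives a self-contained proof of their higher-order estimates, with $k^5$ in place of $k^6$.
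\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification: }05C50, 31C20, 39A12

\section{Introduction}

Cheeger \cite{Cheeger} bounded the first non-trivial eigenvalue of a closed manifold from below by the square of an isoperimetric constant. For the Dirichlet problem on a domain, Maz'ya showed that the least ratio of capacity to volume does more: it determines the first eigenvalue up to a factor of $4$, see \cite{M2009}.

On graphs, Cheeger estimates go back to Dodziuk \cite{Dodziuk} and to Alon and Milman \cite{AM}. Versions for the Steklov problem were obtained in \cite{HHW2017,HM,HHW2022}. Discrete forms of Maz'ya's theorem are due to Schlichting and Slowik \cite{SS} and to Miller, Walkington and Wang \cite{MWW}; see also Schild \cite{Schild}. Hua, M\"unch and Wang \cite{HMW} established isocapacitary estimates for the Dirichlet, Neumann and Steklov problems. The purpose of this paper is to give a simpler proof of their results.

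Let $G=(V,E,w,m)$ be a locally finite simple graph with positive edge weights $w$ and positive vertex weights $m$, and let $m(A)=\sum_{x\in A}m(x)$. For $X\subseteq V$, let $\delta X$ consist of the vertices outside $X$ that have a neighbor in $X$, and put $\overline X=X\cup\delta X$. The edges with at least one endpoint in $X$ form the set $E(X,\overline X)$. For a real function $f$ on $\overline X$, and for $x\in X$ and $z\in\delta X$, put
\begin{gather*}
 \mathcal Lf(x)=\sum_{y\sim x}\frac{w(x,y)}{m(x)}(f(x)-f(y)),\\
 \frac{\partial f}{\partial n}(z)=\sum_{y\in X,\,y\sim z}\frac{w(z,y)}{m(z)}(f(z)-f(y)).
\end{gather*}
We write $l_0(Y)$ for the functions supported in a finite subset of $Y$. The energy and the capacity are
\begin{gather*}
 \En_X(f)=\sum_{\{x,y\}\in E(X,\overline X)}w(x,y)(f(x)-f(y))^2,\\
 \Cp_X(A,B)=\inf\{\En_X(f): f\in l_0(\overline X),\ f|_A=1,\ f|_B=0\}.
\end{gather*}
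Infima over sets are taken over non-empty finite sets, and $\inf\varnothing=+\infty$. Throughout, $\Omega\subseteq V$ is finite and $U\subseteq V$ is infinite. As in \cite{HMW}, the sets $\overline\Omega$ and $\overline U$ are assumed to be connected.

Let $\lambda_1^D(\Omega)$ be the least eigenvalue of the Dirichlet problem $\mathcal Lf=\lambda f$ on $\Omega$, $f=0$ on $\delta\Omega$. For infinite $G$, let $\lambda_1(G)$ be the bottom of the spectrum of $\mathcal L$, see Section 2. The corresponding isocapacitary constants are
\[
 \alpha_D(\Omega)=\inf_{A\subseteq\Omega}\frac{\Cp_\Omega(A,\delta\Omega)}{m(A)},\qquad
 \alpha_D(G)=\inf_{A\subseteq V}\frac{\Cp_V(A,\varnothing)}{m(A)}.
\]

\begin{theorem}\label{Dirichlet}
For a finite subset $\Omega$ and for an infinite graph $G$, respectively,
\[
 \tfrac14\alpha_D(\Omega)\le\lambda_1^D(\Omega)\le\alpha_D(\Omega),\qquad
 \tfrac14\alpha_D(G)\le\lambda_1(G)\le\alpha_D(G).
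\]
\end{theorem}

The Neumann and Steklov problems on $\Omega$ are
\[
 \begin{cases}\mathcal Lf=\lambda f&\text{on }\Omega,\\ \frac{\partial f}{\partial n}=0&\text{on }\delta\Omega,\end{cases}
 \qquad\text{and}\qquad
 \begin{cases}\mathcal Lf=0&\text{on }\Omega,\\ \frac{\partial f}{\partial n}=\sigma f&\text{on }\delta\Omega.\end{cases}
\]
We list their eigenvalues with multiplicity as $0=\lambda_0^N(\Omega)\le\lambda_1^N(\Omega)\le\cdots$ and $0=\sigma_0(\Omega)\le\sigma_1(\Omega)\le\cdots$. With $a\wedge b=\min\{a,b\}$, set
\[
 \alpha_N(\Omega)=\inf_{A,B\subseteq\Omega}\frac{\Cp_\Omega(A,B)}{m(A)\wedge m(B)},\qquad
 \alpha_S(\Omega)=\inf_{A,B\subseteq\delta\Omega}\frac{\Cp_\Omega(A,B)}{m(A)\wedge m(B)}.
\]

\begin{theorem}\label{Neumann}
If $|\Omega|\ge2$, then
\[
 \tfrac14\alpha_N(\Omega)\le\lambda_1^N(\Omega)\le2\alpha_N(\Omega).
\]
\end{theorem}

\begin{theorem}\label{Steklov}
If $|\delta\Omega|\ge2$, then
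\[
 \tfrac14\alpha_S(\Omega)\le\sigma_1(\Omega)\le2\alpha_S(\Omega).
\]
\end{theorem}

For an infinite subset $U$, let $\sigma_1(U)$ be the bottom of the spectrum of the Dirichlet-to-Neumann (DtN) operator, whose definition is recalled in Section 5, and set
\[
 \alpha_S(U)=\inf_{A\subseteq\delta U}\frac{\Cp_U(A,\varnothing)}{m(A)}.
\]

\begin{theorem}\label{InfiniteSteklov}
For an infinite subset $U$,
\[
 \tfrac14\alpha_S(U)\le\sigma_1(U)\le\alpha_S(U).
\]
\end{theorem}

\begin{remark}
These are Theorems 1.1, 1.3, 1.4, 1.5 and 1.7 of \cite{HMW}, except that the lower bounds in Theorems \ref{Neumann} and \ref{Steklov} appear there with $\frac18$. For the spectral gap of the Laplacian on a finite graph, the constant $\frac14$ already follows from \cite{MWW}. Example \ref{Sharp} shows that it cannot be increased.
\end{remark}

The difficulty in all four theorems lies in Maz'ya's capacitary inequality, Lemma \ref{Key} below, or in a substitute for it. We know of three earlier approaches on graphs.
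\begin{itemize}
\item[1.] The proof in \cite{SS,HMW} solves a boundary value problem for every level set. It uses the signs and supports of the equilibrium measures to compute the mutual energies of the solutions, and then estimates the energy of their integral. For general Dirichlet forms see \cite{FU}.
\item[2.] The proof in \cite{MWW} subdivides the edges at the values of an eigenfunction, contracts the level sets to get a path, and then proves Muckenhoupt's weighted Hardy inequality on that path.
\item[3.] Hua and L.~Wang \cite{HW}, following Maz'ya \cite{M2005}, truncate linearly between the levels $t$ and $2t$ and sort the edges by their position relative to these levels. This works for the $p$-Laplacian, but for $p=2$ it gives about $1/13.8$ instead of $\frac14$.
\end{itemize}
Our proof belongs to the truncation method, which is classical \cite{Adams,M2005}. The observation we add is that the \emph{quadratic} truncation $\min\{f^2/t^2,1\}$ gives the sharp constant on each edge separately. No equilibrium potential, auxiliary graph, Hardy inequality or case distinction is needed. The function $f^2/t^2$ also occurs in Maz'ya's argument on manifolds, as presented in \cite[Section 2]{WW}, but there it serves as a normalization, and the constant comes from the co-area formula and Hardy's inequality.

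We also measure functions on an arbitrary subset of the vertices from the start. This removes the limits of vertex weights in \cite{HMW} and the spectral convergence theorem of \cite{HM} on which they rely. The upper bounds are the same test function estimates as in \cite{HMW}, and the splitting at a median in Section 4 is standard.

Finally, we consider the higher variational eigenvalues $\lambda_k(G)$ and $\sigma_k(U)$, and the eigenvalues $\sigma_k(\Omega)$. Let $\mathcal A_k(W)$ be the set of $k$-tuples $(Y_1,\dots,Y_k)$ of disjoint non-empty finite subsets of $W$, and put
\begin{gather*}
 \alpha_{DS}^X(Y)=\inf_{A\subseteq Y\cap\delta X}\frac{\Cp_X(A,\overline X\setminus Y)}{m(A)},\\
 \Gamma_k^D(G)=\inf_{\mathcal A_k(V)}\max_l\alpha_D(Y_l),\qquad
 \Gamma_k^S(X)=\inf_{\mathcal A_k(\overline X)}\max_l\alpha^X_{DS}(Y_l).
\end{gather*}
In \cite{HMW}, the functions defining $\alpha_{DS}^X(Y)$ need only vanish on the vertex boundary of $Y$ in $(\overline X,E(X,\overline X))$. The constant is the same, since setting such a function to zero outside $Y$ does not increase its energy.

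\begin{theorem}\label{Higher}
Let $k\ge1$ and $c_k=(256k^5)^{-1}$. For an infinite graph $G$ and an infinite subset $U$,
\[
 c_k\Gamma_k^D(G)\le\lambda_k(G)\le2\Gamma_k^D(G),\qquad
 c_k\Gamma_k^S(U)\le\sigma_k(U)\le2\Gamma_k^S(U).
\]
For a finite subset $\Omega$ with $|\delta\Omega|\ge k+1$,
\[
 c_{k+1}\Gamma_{k+1}^S(\Omega)\le\sigma_k(\Omega)\le2\Gamma_{k+1}^S(\Omega).
\]
\end{theorem}

This contains \cite[Theorems 1.9--1.11]{HMW}, where the factor is $c/k^6$. Those proofs depend, through \cite{HM,HHW2022}, on the localization theorem of Lee, Oveis Gharan and Trevisan \cite{LGT}, which is proved with random partitions. We replace it by a direct extremal argument, Lemma \ref{Localization}.

Section 2 puts the eigenvalue problems in a common variational form. Sections 3, 4 and 5 treat the first Dirichlet, Neumann and Steklov eigenvalues. Theorem \ref{Higher} is proved in Section 6, and Section 7 covers the operator of \cite{HM}.

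\section{Preliminaries}

Fix $X\subseteq V$ and $Z\subseteq\overline X$, and drop the subscript $X$ from $\En$ and $\Cp$. Note that $\Cp(A,B)$ is non-decreasing in both sets. We write $a^+=\max\{a,0\}$, $|\nabla f|=|f(x)-f(y)|$ on an edge $\{x,y\}$, and
\[
 \langle f,g\rangle_Z=\sum_{x\in Z}f(x)g(x)m(x),\qquad \|f\|_Z^2=\langle f,f\rangle_Z.
\]
Call a subspace $H\subseteq l_0(\overline X)$ \emph{admissible} if $\|\cdot\|_Z$ is a norm on it, and define
\begin{equation}\label{MinMax}
 \mu_k=\inf_{\substack{H\text{ admissible}\\ \dim H=k}}\ \max_{0\ne f\in H}\frac{\En(f)}{\|f\|_Z^2}.
\end{equation}
For $X=Z=V$ this is the definition of $\lambda_k(G)$.

The bilinear form of $\En$ satisfies Green's formula
\begin{equation}\label{Green}
 \En(f,g)=\langle\mathcal Lf,g\rangle_X+\Big\langle\frac{\partial f}{\partial n},g\Big\rangle_{\delta X},\qquad f,g\in l_0(\overline X).
\end{equation}
Let $X$ be finite, and consider the eigenvalue problem
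\begin{equation}\label{Weak}
 \En(f,g)=\mu\langle f,g\rangle_Z\quad\text{for all }g\in l_0(\overline X).
\end{equation}
By \eqref{Green}, this is the Neumann problem if $(X,Z)=(\Omega,\Omega)$ and the Steklov problem if $(X,Z)=(\Omega,\delta\Omega)$. The equations with $g|_Z=0$ say that $f$ is an extension of $f|_Z$ of least energy. Hence the eigenvalues of \eqref{Weak} are those of the quadratic form $h\mapsto\min\{\En(f):f|_Z=h\}$ on $l^2(Z,m)$. By the min-max principle they are $\mu_1,\dots,\mu_{|Z|}$. The constants have eigenvalue $\mu_1=0$, so
\begin{equation}\label{Gap}
 \mu_2=\inf_{f|_Z\text{ non-constant}}\frac{\En(f)}{\min_{c\in\mathbb R}\|f-c\|_Z^2}.
\end{equation}

\section{First Dirichlet Eigenvalue}

We begin with the capacitary inequality. The statement is known, see \cite[Theorem 2.1]{SS} and \cite[Lemma 3.1]{HMW}; the proof is the main point of this paper.

\begin{lemma}\label{Key}
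For every non-negative $f\in l_0(\overline X)$,
\[
 \int_0^\infty t\,\Cp(\{f\ge t\},\{f=0\})\,dt\le2\En(f).
\]
\end{lemma}

\begin{proof}
Let $\psi_t(s)=\min\{s^2/t^2,1\}$. The capacity in the integral is at most $\En(\psi_t\circ f)$. For $0\le a\le b$, the Cauchy--Schwarz inequality gives $(\psi_t(b)-\psi_t(a))^2\le(b-a)\int_a^b\psi_t'(s)^2\,ds$, and therefore
\[
 \int_0^\infty t\,(\psi_t(b)-\psi_t(a))^2\,dt
 \le(b-a)\int_a^b\!\!\int_s^\infty\frac{4s^2}{t^3}\,dt\,ds=2(b-a)^2.
\]
Take for $a,b$ the values of $f$ at the ends of an edge, multiply by the weight of the edge, and sum over all edges.
\end{proof}

For any $Y\subseteq\overline X$, finite or not, put
\[
 \lambda(Y)=\inf_{\substack{f\in l_0(Y)\\ \|f\|_Z>0}}\frac{\En(f)}{\|f\|_Z^2},\qquad
 \alpha(Y)=\inf_{A\subseteq Y\cap Z}\frac{\Cp(A,\overline X\setminus Y)}{m(A)}.
\]

\begin{proposition}\label{OneSet}
We have $\frac14\alpha(Y)\le\lambda(Y)\le\alpha(Y)$.
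\end{proposition}

\begin{proof}
Assume $Y\cap Z\ne\varnothing$, since otherwise both quantities are $+\infty$. If $f\in l_0(Y)$ equals $1$ on $A\subseteq Y\cap Z$, then $\|f\|_Z^2\ge m(A)$. This gives the upper bound.

For the lower bound, let $f\in l_0(Y)$. Since $\En(|f|)\le\En(f)$, we may assume $f\ge0$. As $f$ vanishes on $\overline X\setminus Y$, Lemma \ref{Key} yields
\begin{align*}
 \alpha(Y)\|f\|_Z^2&=2\int_0^\infty t\,\alpha(Y)\,m(Z\cap\{f\ge t\})\,dt\\
 &\le2\int_0^\infty t\,\Cp(\{f\ge t\},\{f=0\})\,dt\le4\En(f).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dirichlet}]
Apply Proposition \ref{OneSet} with $X=Y=Z=\Omega$ and with $X=Y=Z=V$. In the first case $\lambda(Y)=\lambda_1^D(\Omega)$ by Rayleigh's principle, and in the second $\lambda(Y)=\lambda_1(G)$ by definition.
\end{proof}

\begin{remark}\
\begin{itemize}
\item[1.] The choice of the square is forced. For a Lipschitz function $\psi$ with $\psi(0)=0$ and $\psi=1$ on $[1,\infty)$, the same computation with $\psi_t(s)=\psi(s/t)$ gives the constant $\int_0^1\psi'(r)^2\,dr/r$. By Cauchy--Schwarz this is at least $2$, with equality only if $\psi(r)=r^2$ on $[0,1]$.
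\item[2.] Let $1<p<\infty$ and $q=p/(p-1)$. The function $\psi_t(s)=\min\{(s/t)^q,1\}$ satisfies $\int_0^\infty t^{p-1}\psi_t'(s)^p\,dt=q^{p-1}$. With H\"older's inequality in place of Cauchy--Schwarz, the two proofs above apply to the energy $\sum w|\nabla f|^p$, its capacity and the $l^p$ norm. They give the Dirichlet estimates of \cite{HW} with Maz'ya's constant $(p-1)^{p-1}/p^p$.
\end{itemize}
\end{remark}

\section{First Neumann Eigenvalue}

The next proposition covers both the Neumann and the Steklov problem.

\begin{proposition}\label{TwoSets}
Let $X$ be finite and $|Z|\ge2$. Then
\[
 \tfrac14\beta\le\mu_2\le2\beta,\qquad\text{where}\quad
 \beta=\inf_{A,B\subseteq Z}\frac{\Cp(A,B)}{m(A)\wedge m(B)}.
\]
\end{proposition}

\begin{proof}
We use \eqref{Gap}. If $f|_A=1$ and $f|_B=0$ with $A,B\subseteq Z$, then for every $c$,
\[
 \|f-c\|_Z^2\ge(1-c)^2m(A)+c^2m(B)\ge\tfrac12\big(m(A)\wedge m(B)\big).
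\]
This gives the upper bound.

If $m(Y\cap Z)\le\frac12m(Z)$, then $\alpha(Y)\ge\beta$, as one sees by taking $B=Z\setminus Y$. Given $f$, let $c$ be a median of $f|_Z$ with respect to $m$. The supports of $g=(f-c)^+$ and $h=(c-f)^+$ are sets $Y$ of this kind, and $|\nabla g|+|\nabla h|=|\nabla f|$ on every edge. By Proposition \ref{OneSet},
\[
 \beta\|f-c\|_Z^2=\beta\|g\|_Z^2+\beta\|h\|_Z^2\le4\En(g)+4\En(h)\le4\En(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Neumann}]
Take $X=Z=\Omega$ in Proposition \ref{TwoSets}.
\end{proof}

\section{First Steklov Eigenvalue}

\begin{proof}[Proof of Theorem \ref{Steklov}]
Take $X=\Omega$ and $Z=\delta\Omega$ in Proposition \ref{TwoSets}.
\end{proof}

The upper bound is attained on a path \cite[Section 5]{HMW}. For the lower bounds we adapt the usual example for Hardy's inequality.

\begin{example}\label{Sharp}
Let $\Omega$ be the path $1\sim2\sim\cdots\sim N$ with unit edge weights. Attach a boundary vertex $j'$ to each $j$ by an edge of weight $2$, and let $m(j)=m(j')=\frac1{j(j+1)}$. Let $Z$ be $\Omega$ or $\delta\Omega$, and let $A,B\subseteq Z$ be disjoint, with least indices $a$ and $b$, say $a>b$. Then $m(A)\le1/a$. The two sets are joined by a path with $\sum1/w\le a-b+1\le a$, so $\Cp_\Omega(A,B)\ge1/a$. Hence $\alpha_N(\Omega),\alpha_S(\Omega)\ge1$. On the other hand, $f(j)=f(j')=\sqrt j$ satisfies
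\[
 \En_\Omega(f)=\tfrac14\log N+O(1),\qquad \min_c\|f-c\|_Z^2=\log N+O(1).
\]
Thus $\frac14$ is optimal in Theorems \ref{Neumann} and \ref{Steklov}. For $\lambda_1^D(\Omega)$, replace the vertices $j'$ by one boundary vertex $0$, joined to $1$ by a unit edge. Then $\alpha_D(\Omega)\ge1$, and $f(j)=\sqrt j$ has Rayleigh quotient $\frac14+o(1)$.
\end{example}

For an infinite subset $U$, it remains to unwind the definition of the DtN operator $\Lambda$ from \cite{HHW2022,HMW}. Let $W_1\subseteq W_2\subseteq\cdots$ be finite sets with union $\overline U$, and let $h\in l_0(\delta U)$. For large $i$, let $u_h^i\in l_0(W_i)$ be the function that equals $h$ on $\delta U$ and satisfies $\mathcal Lu_h^i=0$ on $W_i\cap U$. By definition, $\Lambda h$ is the normal derivative of the pointwise limit of $u_h^i$, and
\[
 \sigma_k(U)=\inf_{\substack{K\subseteq l_0(\delta U)\\ \dim K=k}}\ \max_{0\ne h\in K}\frac{\langle\Lambda h,h\rangle_{\delta U}}{\|h\|_{\delta U}^2}.
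\]
By \eqref{Green}, $u_h^i$ has the least energy among the extensions of $h$ in $l_0(W_i)$, and this energy is $\langle\partial u_h^i/\partial n,h\rangle_{\delta U}$. The last expression involves a fixed finite set of vertices, so
\[
 \langle\Lambda h,h\rangle_{\delta U}=\lim_{i\to\infty}\En_U(u_h^i)=\inf\{\En_U(f):f\in l_0(\overline U),\ f|_{\delta U}=h\}.
\]
It follows that
\begin{equation}\label{Identify}
 \sigma_k(U)=\mu_k\qquad\text{for }(X,Z)=(U,\delta U).
\end{equation}
Indeed, restricting admissible spaces to $\delta U$ gives $\sigma_k(U)\le\mu_k$. For the converse, use the admissible spaces $\{u_h^i:h\in K\}$, noting that the quadratic forms $\En_U(u_h^i)$ converge uniformly on the unit sphere of the finite-dimensional space $K$.

\begin{proof}[Proof of Theorem \ref{InfiniteSteklov}]
Take $X=U$, $Z=\delta U$ and $Y=\overline U$ in Proposition \ref{OneSet}. Then $\alpha(Y)=\alpha_S(U)$ and $\lambda(Y)=\mu_1=\sigma_1(U)$.
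\end{proof}

\section{Higher-order Dirichlet and Steklov eigenvalues}

Let $X$ and $Z$ again be arbitrary. The following is a form of the localization theorem of \cite{LGT}.

\begin{lemma}\label{Localization}
Let $H$ be an admissible space of dimension $k$ on which $\En(f)\le\tau\|f\|_Z^2$. Then there are $g_1,\dots,g_k\in l_0(\overline X)$ with disjoint supports such that $\|g_i\|_Z>0$ and $\En(g_i)\le64k^5\tau\|g_i\|_Z^2$ for all $i$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. By compactness, choose unit vectors $f_1,\dots,f_k\in H$, not necessarily orthogonal, that maximize $\|\max_j|f_j|\|_Z$. Put
\[
 M_i=\max_{j\ne i}|f_j|,\qquad g_i=(|f_i|-M_i)^+.
\]
The $g_i$ have disjoint supports. On every edge $|\nabla g_i|\le|\nabla f_i|+\max_{j\ne i}|\nabla f_j|$, so
\begin{equation}\label{EnergyBound}
 \En(g_i)\le2\sum_j\En(f_j)\le2k\tau.
\end{equation}

To bound $\|g_i\|_Z$ from below, fix $i$, write $M=M_i$, and let
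\[
 D(f)=\|\max\{|f|,M\}\|_Z^2-\|M\|_Z^2=\langle(f^2-M^2)^+,1\rangle_Z.
\]
Replacing $f_i$ by another unit vector $f\in H$ cannot increase the maximum. Since $(f_i^2-M^2)^+\le2|f_i|g_i$, we get
\begin{equation}\label{Exchange}
 D(f)\le D(f_i)\le2\|g_i\|_Z.
\end{equation}
Let $n=k-1$, and choose a unit vector $u\in H$ orthogonal to all $f_j$ with $j\ne i$. The $2n$ functions $h_{j,\pm}=(\sqrt n f_j\pm u)/\sqrt k$, $j\ne i$, are unit vectors in $H$. At every vertex,
\[
 k\Big(\max_{j,\pm}h_{j,\pm}^2-M^2\Big)=(\sqrt nM+|u|)^2-kM^2=u^2+M(2\sqrt n|u|-M).
\]
This is at least $u^2$ on $T=\{x\in Z:2\sqrt n|u(x)|\ge M(x)\}$. Moreover, $\|M\|_Z^2\le n$, so $\|u\|_{Z\setminus T}^2\le\|M\|_Z^2/(4n)\le\frac14$. Together with \eqref{Exchange}, this gives
\[
 \frac3{4k}\le\frac{\|u\|_T^2}{k}\le\sum_{j,\pm}D(h_{j,\pm})\le4n\|g_i\|_Z.
\]
Thus $\|g_i\|_Z\ge3/(16k^2)$. Now \eqref{EnergyBound} proves the lemma, because $2(16/3)^2<64$.
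\end{proof}

\begin{remark}
The choice of the $f_j$ is a version of $k$-means clustering of the spectral embedding, with lines as centers. Assigning each vertex to the largest of $k$ combinations of eigenfunctions appears, with random coefficients, in the work of Louis, Raghavendra, Tetali and Vempala \cite{LRTV}. We aim at brevity and make no claim that $k^5$ is the best available factor. For the classical higher-order Cheeger inequality, Li \cite{Li} has obtained the sharp logarithmic dependence on $k$ by a considerably longer argument.
\end{remark}

\begin{proposition}\label{ManySets}
Let $1\le k\le|Z|$ and $\Gamma_k=\inf_{\mathcal A_k(\overline X)}\max_l\alpha(Y_l)$. Then
\[
 c_k\Gamma_k\le\mu_k\le2\Gamma_k.
\]
\end{proposition}

\begin{proof}
Let $(Y_1,\dots,Y_k)\in\mathcal A_k(\overline X)$ with every $Y_l$ meeting $Z$, and let $f_l\in l_0(Y_l)$ satisfy $\|f_l\|_Z=1$. For $f=\sum a_lf_l$ we have $\|f\|_Z^2=\sum a_l^2$. Since an edge meets at most two of the $Y_l$, we also have $\En(f)\le2\sum a_l^2\En(f_l)$. Hence $\mu_k\le2\max_l\lambda(Y_l)\le2\max_l\alpha(Y_l)$.

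Conversely, let $H$, $\tau$ and $g_l$ be as in Lemma \ref{Localization}, and let $Y_l$ be the support of $g_l$. Proposition \ref{OneSet} gives $\alpha(Y_l)\le4\lambda(Y_l)\le256k^5\tau$. So $c_k\Gamma_k\le\tau$, and by \eqref{MinMax} we may take $\tau$ arbitrarily close to $\mu_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Higher}]
Apply Proposition \ref{ManySets} three times. For $X=Z=V$, we have $\mu_k=\lambda_k(G)$, and $\alpha(Y)=\alpha_D(Y)$ for finite $Y$. For $(X,Z)=(U,\delta U)$, we have $\alpha(Y)=\alpha_{DS}^U(Y)$ and $\mu_k=\sigma_k(U)$ by \eqref{Identify}; if $k>|\delta U|$, all terms in the assertion are $+\infty$. For $(X,Z)=(\Omega,\delta\Omega)$, we have $\alpha(Y)=\alpha_{DS}^\Omega(Y)$ and $\mu_{k+1}=\sigma_k(\Omega)$.
\end{proof}

\section{The operator of Hassannezhad and Miclo}

Let $G$ be finite and connected, and let $\Omega\subsetneq V$ with $|\Omega|\ge2$. The DtN operator of \cite{HM} sends a function $h$ on $\Omega$ to $(\mathcal Lu)|_\Omega$, where $u$ is the extension of $h$ that is harmonic on $V\setminus\Omega$. Its eigenvalue problem is \eqref{Weak} with $(X,Z)=(V,\Omega)$, so its $k$-th non-trivial eigenvalue is $\mu_{k+1}$. For this pair, Propositions \ref{TwoSets} and \ref{ManySets} give the two theorems of \cite[Section 7]{HMW}, with $\frac14$ and $c_{k+1}$ in place of $\frac18$ and $c/k^6$.

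\end{document}
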